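# A convex cut-off proof of the Levine–Weinberger inequalities for weighted Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schmatzler's comparison theorem for the Dirichlet and Neumann eigenvalues of $\rho^{-1}(-\Delta+V)$ on convex domains. The usual curvature identity, and the approximation arguments needed to justify it, are replaced by three applications of the fact that a Jacobian integrates to zero. The proof works directly on every bounded convex domain. It also shows that the inequalities in the main theorem are always strict in dimension $d\ge2$.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain. Let $\rho>0$ and $V$ be real, with $\rho,1/\rho,V\in L^\infty(\Omega)$. Write $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1\le\mu_2\le\cdots$ for the Dirichlet and Neumann eigenvalues of $\rho^{-1}(-\Delta+V)$ in $L^2(\rho\,dx)$.

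### Known results

For the Laplacian, Levine and Weinberger [LW] proved $\mu_{k+d}\le\lambda_k$, extending Payne's planar result [P]. Rohleder [R] obtained versions for Schrödinger operators.

The main theorem of Schmatzler [S, Theorem 4.2] assumes that $\Omega$ is piecewise smooth, that $\rho,V\in W^{1,\infty}$, and that $\lambda_1\rho-V$ is convex. It states:

1. $\mu_d\le\lambda_1$.
2. The inequality is strict if all principal curvatures are positive on an open piece of $\partial\Omega$, or if $D^2(\lambda_1\rho-V)$ is positive definite on an open set.
3. Both statements hold with $\mu_{d+1}$ in place of $\mu_d$ if $\Omega,\rho,V$ are invariant under all coordinate reflections.

The curvature condition is meant for $d\ge2$, since the Laplacian on an interval has $\mu_2=\lambda_1$.

### Results proved here

The following theorem contains all three statements.

**Theorem A.** *Suppose that $\lambda_1\rho-V$ is convex. Then*
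$$\mu_d<\lambda_1.$$
*If $\Omega,\rho,V$ are also invariant under $x\mapsto-x$, then $\mu_{d+1}\le\lambda_1$. This inequality is strict unless $d=1$ and $\lambda_1\rho-V$ is constant.*

Thus the piecewise smoothness and $W^{1,\infty}$ hypotheses are unnecessary, central symmetry suffices, and for $d\ge2$ strictness needs no extra hypothesis.

The same method gives the companion result [S, Theorem 4.3], again without piecewise smoothness.

**Theorem B.** *Suppose that $\partial_b\rho=\partial_bV=0$ for all $b$ in an $r$-dimensional subspace $E\subset\mathbb R^d$. Then $\mu_{k+r}\le\lambda_k$ for every $k$. The inequality is strict if $d\ge2$ and $\partial\Omega$ has a nonempty open $C^2$ piece with positive principal curvatures.*

### The simplification

As in [P, LW, R, S], the trial functions are derivatives of a Dirichlet eigenfunction. The difficulty is to bound their energy. The earlier proofs known to me do this in one of two ways.

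- They derive a boundary curvature identity [LW]. To justify it on piecewise smooth domains, [S] uses a capacity argument, trace liftings, and a Hodge-theoretic boundary value problem for curl.
- They use an identity on polyhedra [LR], followed by approximation of the domain and convergence of eigenvalues (see [S, Remark 4.5]). Strictness is lost in the limit.

The new proof of Lemma 1 replaces these steps by the product rule and a convex cut-off. The entire proof of Theorem A, including strictness, uses no curvature, domain approximation, or unique continuation.

The divergence structure of Jacobians and Hessian determinants is classical; see [I]. I have not seen it combined with a convex cut-off for this purpose, though I could not search the literature.

### Standard facts used

Besides basic Sobolev calculus (traces, the divergence theorem, restriction to lines), Theorem A uses two textbook facts. Both are also used in [S].

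- Each of the two eigenvalue problems has an orthonormal basis of eigenfunctions. Its first eigenvalue is simple, with a positive eigenfunction.
- On a bounded convex domain, $u\in H_0^1$ and $\Delta u\in L^2$ imply $u\in H^2$ (Kadlec; see [G, Theorem 3.2.1.2]).

Subscripts on $u,f,g,q$ denote partial derivatives. Unmarked integrals are over $\Omega$. Functions are real except in the appendix.

## 2. The key inequality

**Lemma 1.** *If $u\in H^2(\Omega)\cap H_0^1(\Omega)$, then for all $i\ne j$,*
$$\int (u_{ii}u_{jj}-u_{ij}^2)\ge0.$$

*Proof.* Put $\{f,g\}=f_ig_j-f_jg_i$, so that the integrand is $\{u_i,u_j\}$. We have
$$\int\{f,g\}=0\qquad(f\in H_0^1,\ g\in H^1).\tag{1}$$
Indeed, for $f\in C_c^\infty(\Omega)$, both $\int f_ig_j$ and $\int f_jg_i$ equal $-\int f_{ij}g$. The general case follows by density.

For $f$ Lipschitz on $\overline\Omega$, define
$$\Lambda(f)=\int\big(u_i\{f,u_j\}-u_j\{f,u_i\}\big).$$
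This has the form $\int Y\cdot\nabla f$ for a fixed field $Y\in L^1$.

*Step 1: $\Lambda(f)\ge0$ for every convex $f:\mathbb R^d\to\mathbb R$.* Put $X=u_ie_j-u_je_i$. If $f$ is smooth, then $\{u,f\}\in H^1$, and the product rule gives
$$\{u,\{u,f\}\}=\big(u_i^2f_{jj}-2u_iu_jf_{ij}+u_j^2f_{ii}\big)-\big(u_i\{f,u_j\}-u_j\{f,u_i\}\big).$$
The left side integrates to zero by (1). Hence
$$\Lambda(f)=\int D^2f(X,X)\ge0.\tag{2}$$
For general convex $f$, the mollifications are convex, and their gradients converge to $\nabla f$ boundedly and almost everywhere on $\Omega$. So $\Lambda(f)\ge0$ in this case too.

*Step 2: if $f=1$ on $\partial\Omega$, then*
$$\Lambda(f)=2\int(1-f)\{u_i,u_j\}.\tag{3}$$
Indeed, $(1-f)u_i$ and $(1-f)u_j$ belong to $H_0^1$, so (1) gives
$$0=\int\Big(\{(1-f)u_i,u_j\}-\{(1-f)u_j,u_i\}\Big)=2\int(1-f)\{u_i,u_j\}-\Lambda(f).$$

*Step 3.* Translate so that $0\in\Omega$, and let $p(x)=\inf\{s>0:x\in s\Omega\}$. This function is convex, with $0\le p<1$ in $\Omega$ and $p=1$ on $\partial\Omega$. Both steps therefore apply to $f=p^n$, giving
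$$\int(1-p^n)\{u_i,u_j\}\ge0.$$
Let $n\to\infty$ and use dominated convergence. ∎

## 3. Proof of the main theorem

Let $u$ be a Dirichlet eigenfunction with eigenvalue $\lambda$. Put
$$q=\lambda\rho-V,\qquad Q(f,g)=\int(\nabla f\cdot\nabla g-qfg),\qquad Q(f)=Q(f,f).$$
Then $-\Delta u=qu$ and $u\in H^2\cap H_0^1$.

Fix $b\ne0$. On almost every chord $I$ of $\Omega$ parallel to $b$, the restriction of $u$ lies in $H^2(I)\cap H_0^1(I)$. In particular, $\partial_bu=0$ would force $u=0$. Thus **the map $b\mapsto\partial_bu$ is injective**.

**Lemma 2.** *If $q$ is convex on almost every chord parallel to $b$, then $Q(\partial_bu)\le0$.*

*Proof.* Normalize $b$ and rotate so that $b=e_1$. Since $\Delta u=-qu$,
$$-Q(u_1)=\sum_{j=2}^d\int(u_{11}u_{jj}-u_{1j}^2)+\frac12\int q\,(u^2)_{11}.\tag{4}$$
The terms of the sum are nonnegative by Lemma 1.

On almost every chord $I$, both $u^2$ and $(u^2)'$ vanish at the endpoints. If $q$ is smooth and convex on $\overline I$, then
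$$\int_Iq\,(u^2)''=\int_Iq''u^2\ge0.$$
Every bounded convex function on $I$ is a bounded pointwise limit of such functions: dilate about the midpoint and mollify. So the last term of (4) is nonnegative too. ∎

We use the min–max principle in the following form. Let $\psi_1,\psi_2,\dots$ be the Neumann eigenbasis. Orthogonality refers to $L^2(\rho\,dx)$.

> **(M)** Suppose that $Q\le0$ on a finite-dimensional space $S\subset H^1$. Take $m=\dim S$; if $S\perp\psi_1$, we may instead take $m=\dim S+1$. Then $\mu_m\le\lambda$. If equality holds, $S$ contains a Neumann eigenfunction with eigenvalue $\lambda$.

To see this, choose $0\ne z\in S$ orthogonal to $\psi_1,\dots,\psi_{m-1}$ and write $z=\sum_{l\ge m}c_l\psi_l$. Both claims follow from $0\ge Q(z)=\sum_{l\ge m}(\mu_l-\lambda)|c_l|^2$.

### Proof of Theorem A

Take $\lambda=\lambda_1$ and $u>0$.

**The inequalities.** The space $S=\{\partial_bu:b\in\mathbb R^d\}$ has dimension $d$, and $Q\le0$ on it by Lemma 2. Hence $\mu_d\le\lambda_1$.

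In the symmetric case, $u$ and $\psi_1$ are even, by simplicity and positivity. The elements of $S$ are then odd, so $S\perp\psi_1$ and $\mu_{d+1}\le\lambda_1$.

**Strictness.** We use the familiar boundary relations
$$\nabla u=(\partial_\nu u)\,\nu,\qquad\partial_\nu u\le0\qquad\text{a.e. on }\partial\Omega,\tag{5}$$
where $\nu$ is the outer normal. They need no boundary smoothness. For smooth $g$, identity (1) and the divergence theorem give $\int_{\partial\Omega}g(u_i\nu_j-u_j\nu_i)=0$, which proves the first. For the second, take smooth $g\ge0$ and let $n\to\infty$ in
$$\int\min(nu,1)\operatorname{div}(g\nabla u)=-n\int_{\{nu<1\}}g|\nabla u|^2\le0.$$

Suppose that equality holds in either eigenvalue inequality. By (M), after a rotation, $u_1$ is a Neumann eigenfunction with eigenvalue $\lambda_1$. That is,
$$Q(u_1,g)=0\qquad\text{for all }g\in H^1.\tag{6}$$
In particular, $-\Delta u_1=qu_1$. The convex function $q$ is locally Lipschitz, so differentiating $-\Delta u=qu$ also gives $-\Delta u_1=qu_1+q_1u$. Since $u>0$, we obtain $q_1=0$.

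If $d=1$, then $q$ is constant. Moreover, $\int u_1=0$, so $u_1$ is not a first Neumann eigenfunction and $\mu_1<\lambda_1$. This leaves only the stated exception.

If $d\ge2$, take $g=x_1$ in (6). Integrating by parts with $q_1=0$, and then using (5), we get
$$0=\int(u_{11}-qx_1u_1)=\int(u_{11}+qu)=-\sum_{j=2}^d\int u_{jj}=\sum_{j=2}^d\int_{\partial\Omega}\nu_j^2\,|\partial_\nu u|.$$
Thus the trace $\nu_2\partial_\nu u$ of $u_2$ vanishes, so $u_2\in H_0^1$.

On $H_0^1$, the form $Q$ is nonnegative and vanishes only on multiples of $u$. Lemma 2 therefore gives $u_2=cu$. Since $\int u_2=0<\int u$, we have $c=0$. This contradicts the injectivity of $b\mapsto\partial_bu$. ∎

**Remark.** The cited $H^2$ theorem conceals no curvature computation that we need. By the classical exhaustion argument, it follows from Lemma 1 and ordinary regularity on smooth domains. Take smooth convex domains $\Omega_n\uparrow\Omega$, and solve $\Delta u^{(n)}=\Delta u$ with $u^{(n)}\in H_0^1(\Omega_n)$. Summing Lemma 1 over $i\ne j$ gives $\|D^2u^{(n)}\|_{L^2(\Omega_n)}\le\|\Delta u\|_{L^2(\Omega)}$. The $u^{(n)}$ are the energy projections of $u$ onto $H_0^1(\Omega_n)$, so they converge to $u$ in $H^1$. Hence $u\in H^2(\Omega)$.

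## 4. Proof of the companion theorem

**The inequality.** Let $U$ be the span of the first $k$ Dirichlet eigenfunctions. Let $u$ be the $k$-th one, and put $\lambda=\lambda_k$. Then $Q\le0$ on $U$.

For $0\ne b\in E$, the function $q$ is constant on almost every chord parallel to $b$. Differentiating the equation for $u$ gives $Q(\partial_bu,g)=0$ for all $g\in H_0^1$. By Lemma 2,
$$Q(\phi+\partial_bu)=Q(\phi)+Q(\partial_bu)\le0\qquad(\phi\in U,\ b\in E).\tag{7}$$

Next, $\partial_bu\notin H_0^1$ for $0\ne b\in E$. Otherwise, taking $b=e_1$, we would have the Rellich-type identity
$$0=Q(u,x_1u_1)-Q(u_1,x_1u)=\int(u_1^2-uu_{11})=2\int u_1^2,$$
contradicting injectivity. So the functions in (7) form a space of dimension $k+r$, and (M) gives $\mu_{k+r}\le\lambda_k$.

**Strictness.** Here, as in [S], we use unique continuation [A]: if $A$ is smooth, symmetric and positive definite and $q$ is bounded, then a weak solution of $-\operatorname{div}(A\nabla w)=qw$ on a connected open set is zero if it vanishes on a nonempty open subset. Extension by zero across the boundary gives the usual consequence:

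> **(UC)** The conormal derivative of a Dirichlet eigenfunction cannot vanish on a nonempty open piece of the boundary.

Suppose that $\mu_{k+r}=\lambda_k$. By (M), some $\phi+\partial_bu$ is a Neumann eigenfunction with eigenvalue $\lambda_k$. By (UC), $b\ne0$, so we may take $b=e_1$. Then (7) forces $Q(u_1)=0$, and (4) shows that equality holds in Lemma 1 for $i=1$ and every $j\ge2$.

Fix such a $j$, and use the notation from the proof of Lemma 1. Let $\Gamma$ be the positively curved piece. The function $p$ is $C^2$ on the open cone over $\Gamma$. For $y\in\Gamma$, the restriction of $D^2p(y)$ to the tangent space is $|\nabla p(y)|$ times the second fundamental form, so it is positive definite.

Let $C=\{sy:0<s<1,\ y\in\Gamma\}$. On $C$ we have
$$D^2(p^n)\ge np^{n-1}D^2p,\qquad D^2p(sy)=s^{-1}D^2p(y),\qquad dx=s^{d-1}(y\cdot\nu)\,ds\,d\sigma(y),$$
with $y\cdot\nu>0$. Apply (2) to the mollifications of $p^n$ and keep only the integral over $C$. Fatou's lemma gives
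$$\Lambda(p^n)\ge\int_\Gamma\int_0^1ns^{n+d-3}\,D^2p(y)\big(X(sy),X(sy)\big)\,ds\;(y\cdot\nu)\,d\sigma(y).$$
By (3), the left side tends to zero as $n\to\infty$. Since $X\in H^1$, the values $X(sy)$ tend to the trace $X(y)$ as $s\uparrow1$, for almost every $y$. A second use of Fatou's lemma gives
$$\int_\Gamma D^2p(X,X)\,(y\cdot\nu)\,d\sigma=0.$$

The first relation in (5), which did not use positivity of $u$, shows that $X=u_1e_j-u_je_1$ is tangent to $\Gamma$. Hence $X=0$ on $\Gamma$. This holds for every $j\ge2$, so $\nabla u=0$ on $\Gamma$, contradicting (UC). ∎

## Appendix. The Friedlander–Filonov theorems of [S]

The remaining two theorems of [S], Theorems 5.1 and 5.9, follow from Filonov's argument [F]. We include it for completeness and claim no new idea here.

Let $\Omega$ be a bounded Lipschitz domain, and let $L=-\rho^{-1}\operatorname{div}A\nabla$ with $A$ bounded, symmetric and uniformly elliptic. Use complex scalars, take $U$ and $\lambda=\lambda_k$ as in Section 4, and put $Q(f)=\int(A\nabla f\cdot\nabla\bar f-\lambda\rho|f|^2)$.

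Suppose that a real Lipschitz function $h$ satisfies
$$\operatorname{div}(A\nabla h)=0,\qquad A\nabla h\cdot\nabla h=\rho.$$
Then $w=e^{\mathrm i\sqrt\lambda h}$ satisfies $Lw=\lambda w$ weakly and $Q(w)=0$. Also $w\notin H_0^1$, because $|w|=1$. Thus $Q\le0$ on $U\oplus\mathbb Cw$, and (M) gives $\mu_{k+1}\le\lambda_k$. This covers both cases in [S]:

- $A=I$ and $\rho=|\nabla h|^2$ with $h$ harmonic.
- $\rho=1$ and $A$ has a constant eigenpair. Take $h=\xi\cdot x$, with the eigenvector normalized by $A\xi\cdot\xi=1$.

In the second case, suppose that $A$ is smooth on $\overline\Omega$ and has two constant eigenpairs with independent eigenvectors. Every $\xi$ in their span with $A\xi\cdot\xi=1$ is then admissible, which gives infinitely many linearly independent functions $w$. If $\mu_{k+1}=\lambda_k$, then (M) and (UC) place all of them in $U+N$, where $N$ is the Neumann eigenspace for $\lambda$. This space is finite-dimensional, so in fact $\mu_{k+1}<\lambda_k$.
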